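\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Ex{\mathcal E}
\def\Q{\mathcal Q}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{Minimax Rates for Structured Matrix Completion\\ over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the minimax Frobenius risk of recovering a product $XBZ^\top$ with row-sparse factors from noisy and incomplete observations. The result holds for finite and infinite alphabets, and for all dimensions, noise levels, sampling rates and bounds on the entries. It removes the logarithmic gap in a theorem of Klopp, Lu, Tsybakov and Zhou, and it gives the correct dependence on the noise level down to the noiseless case. The optimal remainder is attained in an oracle inequality with leading constant one, by an estimator that uses no parameter except the noise level. As an application we find the minimax rate in the mixed membership model.
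\end{abstract}

\section{Introduction}

In many models for large data matrices the signal is a product $\theta^*=XBZ^\top$ in which the rows of $X$ and $Z$ are sparse. Mixtures, bi-clustering, dictionary learning and block models are of this form. Following work on block models and bi-clustering \cite{GLZ,GLMZ}, Klopp, Lu, Tsybakov and Zhou \cite{KLTZ} studied all these models together. They identified an effective dimension $R$, recalled in \eqref{R} below, and proved that the minimax squared Frobenius risk at noise level $\sigma$ is of order $\sigma^2R$. This requires that every entry be observed and that $X$ and $Z$ take values in finite alphabets, whose sizes enter the constant. Beyond that case, three questions remained.
\begin{itemize}
\item \textit{Infinite alphabets.} For real-valued factors, as in dictionary learning, the upper bound of \cite{KLTZ} has an extra logarithm and requires bounded factors. The general theories of \cite{GVZ,BN} concern unions of linear spaces and treat discrete coefficients.
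\item \textit{Missing entries.} Suppose that entries are observed with probability $p$ and bounded by $a$. The upper bound of \cite{KLTZ} is proportional to $(\sigma^2+a^2)/p$. The lower bound is proportional to $\sigma^2/p$ and is stated for the unbounded class. Similar mismatches between $\sigma$ and $a$ occur for bi-clustering \cite{GLMZ} and for low rank matrices \cite{Klopp}.
\item \textit{Adaptation.} The adaptive estimator of \cite{KLTZ} loses a logarithm in the remainder and a constant factor in the approximation error. It uses $\sigma$, $a$ and the size of $B$.
\end{itemize}

The purpose of this paper is to answer all three. Our main result, Theorem~\ref{thm:main}, is that the minimax risk for $n\times m$ matrices is of order
\[
\min\Big\{\frac{\sigma^2+(1-p)a^2}{p}\,R,\ a^2nm\Big\},
\]
with absolute constants and no restriction on the parameters. We also show that the logarithm can be removed for the least squares estimator itself (Theorem~\ref{thm:ls}), we prove a sharp adaptive oracle inequality (Theorem~\ref{thm:adapt}), and we treat the mixed membership model (Theorem~\ref{thm:mmm}). As in \cite{KLTZ}, the estimators are not claimed to be computationally efficient.

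The proofs start from an entropy bound for images of polynomial maps. The bound of Zhang and Kileel \cite{ZK} contains the logarithm of the ambient dimension. For normalized images this logarithm can be avoided by combining Warren's theorem \cite{Warren} with Dudley's random separation argument \cite{Dudley}. That bound is not new: it is Lemma~A.1 of \cite{PW}, a paper on bandit problems. We apply it to entrywise products of structured matrices as well as to the matrices themselves, which is what handles missing entries. The factor $1-p$ comes from an exact identity between the errors on held-out and on unobserved entries, in the spirit of the leave-one-out argument of \cite{HLW}. We also use $Q$-aggregation \cite{DRZ,LR} and symmetrization with a quadratic offset \cite{LRS}.

\section{Notation}
\begin{itemize}
\item We put $N=nm$ and $[k]=\{1,\dots,k\}$. In the proofs, matrices are identified with vectors of $\R^N$.
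\item $\|A\|_2$ is the Frobenius norm, $\langle A,B\rangle$ the associated scalar product, $\|A\|_\infty$ the largest absolute entry, and $A\circ B$ the entrywise product.
\item For a set of indices $I$, the matrix $A_I$ equals $A$ on $I$ and zero elsewhere. We write $\|A\|_I=\|A_I\|_2$ and $\langle A,B\rangle_I=\langle A_I,B\rangle$.
\item $[A]_M$ is the matrix $A$ with its entries clipped to $[-M,M]$.
\item The letters $c,C,C_0,C_1,K$ denote positive absolute constants, and $\asymp$ is equality up to such constants. We set $0\log(x/0)=0$ and $0\cdot\infty=0$.
\end{itemize}

\section{General model}

We work in the model of \cite{KLTZ},
\begin{equation}\label{model}
Y_{ij}=E_{ij}(\theta^*_{ij}+\xi_{ij}),\qquad (i,j)\in[n]\times[m].
\end{equation}
The $E_{ij}$ are i.i.d.\ Bernoulli variables with parameter $p\in(0,1]$, independent of the noise $\xi$. The set $\Omega=\{(i,j):E_{ij}=1\}$ is part of the data.

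\begin{Assumption}\label{noise}
The $\xi_{ij}$ are independent and $\sigma$-sub-Gaussian for some $\sigma\ge0$, that is, $\E e^{t\xi_{ij}}\le e^{t^2\sigma^2/2}$ for all $t\in\R$.
\end{Assumption}

A \emph{structure} is a quadruple of integers $\kappa=(k_n,k_m,s_n,s_m)$ with $k_n,k_m\ge1$, $0\le s_n\le k_n$ and $0\le s_m\le k_m$. Given alphabets $\mathcal D_n,\mathcal D_m\subset\R$, let $\Theta_\kappa$ be the set of products $XBZ^\top$ with
\[
X\in\mathcal D_n^{n\times k_n},\qquad B\in\R^{k_n\times k_m},\qquad Z\in\mathcal D_m^{m\times k_m},
\]
where each row of $X$ has at most $s_n$ nonzero entries and each row of $Z$ at most $s_m$. By convention, $s_n=0$ means that $k_n=n$ and $X$ is the identity, and likewise for $s_m=0$. For $a\in(0,\infty]$ put
\[
\Theta_\kappa(a)=\{\theta\in\Theta_\kappa:\|\theta\|_\infty\le a\}.
\]
No bound is imposed on the factors. With $r_n=n\wedge k_n$ and $r_m=m\wedge k_m$, the effective dimension is $R_\kappa=R_X+R_B+R_Z$, where
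\begin{equation}\label{R}
R_X=nr_m\wedge ns_n\log\frac{ek_n}{s_n},\quad R_B=r_nr_m,\quad R_Z=mr_n\wedge ms_m\log\frac{ek_m}{s_m}.
\end{equation}
We always have $R_\kappa\ge n\vee m$. Indeed, $R_X\ge n$ if $s_n\ge1$, and $R_B\ge n$ if $s_n=0$.

For any matrix $\theta$, let $R(\theta)$ be the smallest value of $R_\kappa$ such that $\theta\in\Theta_\kappa$ with the alphabets $\mathcal D_n=\mathcal D_m=\R$. The proof of Lemma~\ref{lm:size} shows that this minimum exists.

\section{Results for arbitrary alphabets}

We begin with least squares. Let $\Theta$ be a nonempty subset of $\Theta_\kappa$. It need not be closed, so we let $\hat\theta^{LS}$ minimize $\|Y/p-\theta\|_2$ over its closure.

\begin{Theorem}\label{thm:ls}
Let Assumption~\ref{noise} hold, with arbitrary alphabets and $\theta^*\in\R^{n\times m}$. If $p=1$, put $\tau=\sigma$. If $p<1$, let $\tau<\infty$ be an upper bound on $\sigma$, $\|\theta^*\|_\infty$ and $\sup_{\theta\in\Theta}\|\theta\|_\infty$. Then for all $\epsilon\in(0,1]$ and $t>0$, with probability at least $1-e^{-t}$,
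\[
\|\hat\theta^{LS}-\theta^*\|_2^2\le(1+\epsilon)\inf_{\theta\in\Theta}\|\theta-\theta^*\|_2^2+\frac{C\tau^2}{\epsilon p}(R_\kappa+t).
\]
\end{Theorem}

The proof is in Appendix~\ref{app:ls}. For $p=1$, integrating in $t$ gives Theorem~1 of \cite{KLTZ} with a constant independent of the alphabets. For $p<1$, the bound removes the factor $\log(n+m)+\log(s_ns_m)$ from Corollary~9 of that paper.

This bound is not optimal when $\sigma$ is small and $p$ is close to one. The next theorem gives the optimal rate in all regimes.

\begin{Theorem}\label{thm:main}
Let both alphabets contain $\{0,1\}$ and let the $\xi_{ij}$ be i.i.d.\ $\mathcal N(0,\sigma^2)$. For all $n,m,\kappa$ and all $p\in(0,1]$, $\sigma\ge0$, $a\in(0,\infty]$,
\begin{equation}\label{rate}
\inf_{\hat\vartheta}\sup_{\theta\in\Theta_\kappa(a)}\E_\theta\|\hat\vartheta-\theta\|_2^2\ \asymp\ \min\Big\{\frac{\sigma^2+(1-p)a^2}{p}\,R_\kappa,\ a^2nm\Big\},
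\end{equation}
where the infimum is over all estimators. The upper bound holds under Assumption~\ref{noise} for any alphabets. The lower bound already holds for binary $X,Z$ and for $B$ with entries in $[0,a]$.
\end{Theorem}

The upper bound follows from Theorem~\ref{thm:adapt}(i) below with $\theta=\theta^*$, together with the risk $a^2nm$ of the zero estimator. The lower bound is proved in Appendix~\ref{app:lower}. For low rank matrices, a lower bound with the factor $(1-p)/p$, caused by the missing entries alone, was obtained by McRae and Davenport \cite{MD}.

\begin{remark}\rm
If $a=\infty$ and $p<1$, the minimax risk is infinite, so a bound on the entries is necessary for completion. Theorem~\ref{thm:main} also applies to the class of \cite{KLTZ} with the further constraints $\|X\|_\infty,\|Z\|_\infty\le1$ and $\|B\|_\infty\le B_{\max}$, provided $B_{\max}\ge a$. For $B_{\max}<a$ the upper bound still holds, but we do not claim that it is sharp.
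\end{remark}

\begin{remark}\rm
If $s_n\le k_n/2$ and $s_m\le k_m/2$, then \eqref{rate} also holds when the rows must have exactly $s_n$ and $s_m$ nonzero entries. To see this, take the structure with $k_n-s_n$ in place of $k_n$. Append $s_n$ zero rows to $B$, and append $s_n$ binary columns to $X$ so that each row has exactly $s_n$ nonzero entries. Do the same for $Z$. These changes affect $R_\kappa$ by a factor of at most four. The table gives some special cases, with at least two clusters where relevant.
\begin{center}
\begin{tabular}{|l|c|}\hline
Model & Order of $R_\kappa$\\ \hline
Mixture, $k$ centers & $\min\{n\log k+km,\ nm\}$\\ \hline
Dictionary learning, $k$ atoms, real codes & $\min\{nk+ms\log(ek/s),\ nm\}$\\ \hline
Bi-clustering & $n(r_m\wedge\log k_n)+r_nr_m+m(r_n\wedge\log k_m)$\\ \hline
Rank at most $r\le n\wedge m$ & $r(n+m)$\\ \hline
\end{tabular}
\end{center}
The second rate is listed in \cite{KLTZ}, where the upper bound without a logarithmic loss is proved for finite alphabets only.
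\end{remark}

\section{Adaptation to unknown parameters}

Let $I\subset\Omega$, $U\subset\R^{n\times m}$, $\rho:U\to\{1,2,\dots\}$ and $\lambda\ge0$. For a finitely supported probability measure $\pi$ on $U$ with mean $u_\pi$, consider the $Q$-aggregation criterion
\[
Q(\pi)=\tfrac12\|Y-u_\pi\|_I^2+\int\big(\tfrac12\|Y-u\|_I^2+\lambda\rho(u)\big)\,d\pi(u).
\]
We write $\Q(I,U,\rho,\lambda)=u_{\hat\pi}$, where $\hat\pi$ is a measurable function of $(I,Y_I)$ such that $Q(\hat\pi)\le\inf Q+\lambda$. For $\lambda>0$ it can be taken from a countable dense family. We use $\lambda=0$ only when $U$ is finite or $U=\R^{n\times m}$, and then the infimum is attained.

Put $\rho_0(u)=5\lceil R(u)\rceil$ and let $K$ be the constant of Lemma~\ref{lm:Q}. Assign each index of $\Omega$ independently and uniformly to one of three sets $I_1,I_2,I_3$, and proceed as follows.
\begin{enumerate}
\item For $\tau\in\{2^l:l\in\mathbb Z\}$, let $f_\tau=\Q(I_1,[-\tau,\tau]^{n\times m},\rho_0,K\tau^2)$.
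\item Let $M=\|Y_{I_1}\|_\infty$ and $F=\{0\}\cup\{[f_\tau]_M:\ M/\sqrt N\le\tau\le M\sqrt N\}$.
\item Let $\hat g=\Q(I_2,F,1,0)$.
\end{enumerate}
The estimator $\hat\theta$ equals $\Q(\Omega,\R^{n\times m},\rho_0,K\sigma^2)$ on $\Omega$ and $\hat g$ on $\Omega^c$. It uses $\sigma$ and no other parameter.

The estimator $\tilde\theta$ equals $\hat g$ on $I_3\cup\Omega^c$. On $I_1$ and on $I_2$ it equals the version of $\hat g$, obtained by permuting the three sets cyclically, that does not use the data in that set. It uses no parameter at all. Both estimators can be made nonrandomized by averaging over the split, which does not increase the risk.

\begin{Theorem}\label{thm:adapt}
Let Assumption~\ref{noise} hold. For every $\theta^*\in\R^{n\times m}$ and $p\in(0,1]$, with $A(\theta)=\|\theta\|_\infty\vee\|\theta^*\|_\infty$, we have
\begin{align*}
{\rm(i)}\quad&\E\|\hat\theta-\theta^*\|_2^2\le\inf_{\theta\in\R^{n\times m}}\Big\{\|\theta-\theta^*\|_2^2+C\,\frac{\sigma^2+(1-p)A(\theta)^2}{p}\,R(\theta)\Big\},\\
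{\rm(ii)}\quad&\E\|\tilde\theta-\theta^*\|_2^2\le\inf_{\theta\in\R^{n\times m}}\Big\{\|\theta-\theta^*\|_2^2+C\,\frac{\sigma^2+A(\theta)^2}{p}\,R(\theta)\Big\}.
\end{align*}
\end{Theorem}

This theorem is proved in Appendix~\ref{app:adapt}. For $p\le1/2$ the two remainders have the same order, so no tuning is needed there. For bi-clustering, Gao et al.\ \cite{GLMZ} adapt to the numbers of clusters and to $a$ by a related cross-validation scheme. They use $p$, restrict the range of $a$, and incur an extra term $(\sigma\vee a)^2p^{-2}\log(n+m)$.

\begin{remark}\rm
No estimator satisfies (i) without knowledge of $\sigma$. For $p=1$ and $\sigma=0$, inequality (i) forces the estimator to equal $Y$. Under Gaussian noise its risk at $\theta^*=0$ is then $\sigma^2nm$, whereas $R(0)\le n+m+1$.
\end{remark}

\section{The mixed membership model}

Let $\Theta_{MMM}$ consist of the matrices $ZBZ^\top\in\R^{n\times n}$ such that $B\in[0,1]^{k\times k}$ and the rows of $Z$ are probability vectors with at most $s$ nonzero entries. As in \cite{KLTZ}, $B$ need not be symmetric. This is the one example of that paper for which no minimax rate is stated. Lower bounds for the different problem of estimating $Z$ are given in \cite{JK}.

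\begin{Theorem}\label{thm:mmm}
Let $2\le k\le n$ and $1\le s\le k$. Let the $\xi_{ij}$ be i.i.d.\ $\mathcal N(0,\sigma^2)$ with $\sigma>0$ and $\sigma^2\ge1-p$, and put $v=\sigma^2/p$. Then
\[
\inf_{\hat\vartheta}\sup_{\theta\in\Theta_{MMM}}\E_\theta\|\hat\vartheta-\theta\|_2^2\asymp\min\{vk^2,n^2\}+\max_{t\in[s]}\min\Big\{vnt\log\frac{ek}{t},\ \frac{n^2}{t}\Big\}.
\]
\end{Theorem}

The proof is in Appendix~\ref{app:mmm}. For $v=1$ and $s=k$, the rate is $nk$ when $k\le\sqrt n$. When $k\ge\sqrt n$ it is $k^2+n^{3/2}\sqrt{\log(ek/\sqrt n)}$, which can be much smaller than the number of parameters.

\appendix

\section{Proof of Theorem~\ref{thm:ls}}\label{app:ls}

For integers $j,q\ge1$, say that $V\subset\R^N$ has \emph{size $(j,q)$} if it is contained in the union of at most $e^j$ images of polynomial maps $\R^j\to\R^N$ with coordinates of degree at most $q$. The following facts are immediate.
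\begin{itemize}
\item The property persists when $j$ or $q$ increases, and under affine maps such as $u\mapsto(u-\theta)_I$.
\item If $V$ and $V'$ have size $(j,3)$, then $\{v\circ v':v\in V,\ v'\in V'\}$ has size $(2j,6)$.
\item A set of at most $e^j$ points has size $(j,3)$.
\end{itemize}
The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lm:size}
For every integer $j\ge1$, the set $\{\theta:R(\theta)\le j\}$ has size $(5j,3)$.
\end{lemma}

\begin{lemma}\label{lm:proc}
Let $\zeta\in\R^N$ have independent $\sigma$-sub-Gaussian coordinates. For each $j\ge1$ let $V_j$ be a set of size $(j,6)$, possibly empty. There is a random variable $T\ge0$ with $\P(T>t)\le e^{-t}$ for all $t>0$ such that
\[
|\langle\zeta,v\rangle|\le C_0\,\sigma\sqrt{j+T}\,\|v\|_2\qquad\text{for all $j\ge1$ and all $v$ in the closure of $V_j$.}
\]
In particular, $\E T\le1$ and $\E e^{T/2}\le2$.
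\end{lemma}

We may assume $\tau>0$, the other case being trivial. Let $\theta$ be a point of the closure $\overline\Theta$ nearest to $\theta^*$, and put $H=\overline\Theta-\theta$. By Lemma~\ref{lm:size}, $H$ is the closure of a set of size $(j,3)$ with $j=5\lceil R_\kappa\rceil$. Put $\gamma=\epsilon/6$, $W=Y/p-\theta^*$ and
\[
\Gamma=\sup_{h\in H}\big\{2\langle W,h\rangle-\gamma\|h\|_2^2\big\}.
\]
By the definition of the estimator,
\[
\|\hat\theta^{LS}-\theta^*\|_2^2\le\|\theta-\theta^*\|_2^2+\gamma\|\hat\theta^{LS}-\theta\|_2^2+\Gamma.
\]
Using $\|\hat\theta^{LS}-\theta\|_2^2\le2\|\hat\theta^{LS}-\theta^*\|_2^2+2\|\theta-\theta^*\|_2^2$, we get
\[
\|\hat\theta^{LS}-\theta^*\|_2^2\le(1+\epsilon)\|\theta-\theta^*\|_2^2+\tfrac32\Gamma.
\]
If $p=1$, then $W=\xi$ and Lemma~\ref{lm:proc} gives $\Gamma\le C_0^2\sigma^2(j+T)/\gamma$, as required.

Let $p<1$. Put $\eta=\theta^*+\xi$ and let $(E',\eta')$ be an independent copy of $(E,\eta)$. Then $p(2\langle W,h\rangle-\gamma\|h\|_2^2)$ is the expectation over $(E',\eta')$ of
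\[
\sum_i\Big\{2(E_i\eta_i-E_i'\eta_i')h_i+\frac\gamma2(E_i-E_i')h_i^2-\frac\gamma2(E_i+E_i')h_i^2\Big\}.
\]
Exchanging $(E_i,\eta_i)$ with $(E'_i,\eta'_i)$ reverses the signs of the first two terms and fixes the third. We may therefore multiply the first two terms by independent Rademacher signs $\varepsilon_i$. Jensen's inequality and convexity then give $\E e^{\mu p\Gamma}\le\E e^{2\mu\Gamma'}$ for all $\mu>0$, where
\[
\Gamma'=\sup_{h\in H}\Big\{2\langle\varepsilon\circ\eta,h\rangle_\Omega+\frac\gamma2\langle\varepsilon,h\circ h\rangle_\Omega-\frac\gamma2\|h\|_\Omega^2\Big\}.
\]
The variables $\varepsilon_i\eta_i$ are $\sqrt2\,\tau$-sub-Gaussian, and $\|h\circ h\|_\Omega\le2\tau\|h\|_\Omega$. Conditionally on $\Omega$, apply Lemma~\ref{lm:proc} to $\varepsilon\circ\eta$ and the vectors $h_\Omega$, and again to $\varepsilon$ and the vectors $(h\circ h)_\Omega$. The first two terms are then at most $C\tau\sqrt{j+T_1+T_2}\,\|h\|_\Omega$, so
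\[
\Gamma'\le C_1\tau^2(j+T_1+T_2)/\gamma.
\]
With $\mu=\gamma/(8C_1\tau^2)$, the Cauchy--Schwarz inequality yields $\E e^{\mu p\Gamma}\le2e^{j/4}$. Markov's inequality completes the proof. \qed

\section{Proof of Theorem~\ref{thm:adapt}}\label{app:adapt}

For a set of indices $J$, define the excess loss
\[
\Ex_J(u,u')=\|u-\theta^*\|_J^2-\|u'-\theta^*\|_J^2.
\]
We use the following lemma, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lm:Q}
There is an absolute constant $K$ with the following property. Suppose that $\{u\in U:\rho(u)\le j\}$ has size $(j,3)$ for every $j$. Let $\tau\ge\sigma$, $\lambda=K\tau^2$, $\theta\in U$ and $\hat u=\Q(I,U,\rho,\lambda)$, where $Y=\theta^*+\xi$ on $I$.
\begin{itemize}
\item[(i)] If $I$ is deterministic, then $\E\,\Ex_I(\hat u,\theta)\le4\lambda\rho(\theta)$.
\item[(ii)] Suppose that a deterministic set $S$ is split into $I$ and $J$ by fair coin tosses independent of $\xi$. If $\|\theta^*\|_\infty\le\tau$ and $U\subset[-\tau,\tau]^N$, then $\E\,\Ex_J(\hat u,\theta)\le4\lambda\rho(\theta)$.
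\end{itemize}
\end{lemma}

By Lemma~\ref{lm:size}, the hypothesis on $\rho$ holds for $\rho_0$ on any $U$. Fix $\theta$ and write $A=A(\theta)$. The main step is to prove
\begin{equation}\label{heldout}
\E\,\Ex_{I_3}(\hat g,\theta)\le C(\sigma^2+A^2)R(\theta).
\end{equation}
This is trivial if $\sigma\vee A=0$. Otherwise, let $\tau$ be the power of two with $\sigma\vee A\le\tau<2(\sigma\vee A)$. Put $f=[f_\tau]_M$ if $M/\sqrt N\le\tau\le M\sqrt N$, and $f=0$ otherwise. Then $f\in F$ and
\[
\Ex_{I_3}(\hat g,\theta)=\Ex_{I_3}(\hat g,f)+\Ex_{I_3}(f,f_\tau)+\Ex_{I_3}(f_\tau,\theta).
\]
Let $\eta=\theta^*+\xi$. We have $M\le\|\eta\|_\infty$, and the sub-Gaussian maximal inequality gives $\E\|\eta\|_\infty^2\le C\tau^2\log(eN)$.

\paragraph{The third term.} Conditionally on $I_1\cup I_3$, Lemma~\ref{lm:Q}(ii) gives
\[
\E\,\Ex_{I_3}(f_\tau,\theta)\le C\tau^2R(\theta).
\]

\paragraph{The first term.} Condition on $I_1$, $Y_{I_1}$ and $I_2\cup I_3$. Then $F$ and $f$ are fixed, and $|F|\le2+\log_2N$. A constant penalty does not change the minimizers of $Q$. Hence Lemma~\ref{lm:Q}(ii) applies to $\hat g$, with $\rho\equiv\lceil\log(e|F|)\rceil$ and with $\tau\vee M$ in place of $\tau$. It gives
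\[
\E\,\Ex_{I_3}(\hat g,f)\le C\,\E(\tau^2+M^2)\log(eN)\le C\tau^2\log^2(eN).
\]

\paragraph{The second term.} Put $\Delta=\sum_{i\in I_3}(|\theta^*_i|-M)_+^2$. There are three cases.
\begin{itemize}
\item If $M/\sqrt N\le\tau\le M\sqrt N$, then $\Ex_{I_3}(f,f_\tau)\le\Delta$. This follows from the inequality $([x]_M-y)^2\le(x-y)^2+(|y|-M)_+^2$, valid for all real $x,y$.
\item If $\tau<M/\sqrt N$, then $\Ex_{I_3}(f,f_\tau)\le\|\theta^*\|_2^2\le N\tau^2\le M^2$.
\item If $\tau>M\sqrt N$, then $\Ex_{I_3}(f,f_\tau)\le\|\theta^*\|_{I_3}^2\le2NM^2+2\Delta\le2\tau^2+2\Delta$.
\end{itemize}
By Jensen's inequality with respect to the noise on $I_3$,
\[
\E\Delta\le\E\sum_{i\in I_3}(|\eta_i|-M)_+^2\le\E\Big[\|\eta\|_\infty^2\,\#\{i\in I_3:|\eta_i|>M\}\Big].
\]
Given $\eta$ and $I_1\cup I_3$, list this set in decreasing order of $|\eta_i|$. The count above can be at least $l$ only if the first $l$ indices all belong to $I_3$, which has probability at most $2^{-l}$. So its conditional mean is at most one, and
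\[
\E\,\Ex_{I_3}(f,f_\tau)\le C\tau^2\log(eN).
\]

Since $\log^2(eN)\le C\sqrt N\le CR(\theta)$, the three bounds prove \eqref{heldout}.

\paragraph{From held-out to unobserved entries.} The matrix $\hat g$ is a function of $I_1$, $I_2$ and $Y_{I_1\cup I_2}$. Given these, each remaining index lies in $I_3$ or in $\Omega^c$, with probabilities in the ratio $p/3$ to $1-p$. Summing over the indices gives the identity
\begin{equation}\label{transfer}
\E\,\Ex_{\Omega^c}(\hat g,\theta)=\frac{3(1-p)}{p}\,\E\,\Ex_{I_3}(\hat g,\theta).
\end{equation}
Conditionally on $\Omega$, Lemma~\ref{lm:Q}(i) with $\tau=\sigma$ gives $\E\,\Ex_\Omega(\hat\theta,\theta)\le C\sigma^2R(\theta)$. Combining this with \eqref{heldout} and \eqref{transfer},
\[
\E\|\hat\theta-\theta^*\|_2^2-\|\theta-\theta^*\|_2^2\le C\Big(\sigma^2+\frac{1-p}{p}(\sigma^2+A^2)\Big)R(\theta),
\]
which is (i). By symmetry and \eqref{transfer}, the same difference for $\tilde\theta$ equals $(3/p)\,\E\,\Ex_{I_3}(\hat g,\theta)$. This proves (ii). \qed

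\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:lower}

We use the following form of Assouad's lemma (see \cite{Tsybakov}). A proof is included in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lm:cube}
Let the noise be i.i.d.\ $\mathcal N(0,\sigma^2)$. Suppose that a class contains $\theta_0+\sum_{l=1}^L\omega_lH_l$ for all $\omega\in\{0,1\}^L$, where the $H_l$ are orthogonal and $\|H_l\|_2^2=\nu>0$. Then its minimax risk is at least
\begin{itemize}
\item[(i)] $L\nu/8$, if $p\nu\le\sigma^2$;
\item[(ii)] $L\nu(1-p)^g/4$, if each $H_l$ has at most $g$ nonzero entries.
\end{itemize}
\end{lemma}

Call $L$ \emph{admissible} if there is a power of two $G\ge1$ with $LG\ge nm/4$ and the following property. For every power of two $1\le g\le G$, there are $L$ disjoint blocks of $g$ entries each such that, for every finite $\delta\in(0,a]$, the class contains all matrices that equal $0$ or $\delta$ on each block and vanish elsewhere.

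Let $L$ be admissible. If $\sigma>0$, use Lemma~\ref{lm:cube}(i) with $g=G$ and $\delta^2=a^2\wedge\sigma^2/(pG)$. The risk is at least
\[
\tfrac18\min\{\sigma^2L/p,\ a^2nm/4\}.
\]
If $p<1$, use Lemma~\ref{lm:cube}(ii) with $\delta=a$, or with $\delta\to\infty$ when $a=\infty$. For $p>1/2$, the choice $g=1$ gives the bound $(1-p)a^2L/(8p)$. For $p\le1/2$, let $g$ be the largest power of two not exceeding $G\wedge p^{-1}$. Then $(1-p)^g\ge1/4$, and the risk is at least
\[
\tfrac1{16}\min\{a^2L/(2p),\ a^2nm/4\}.
\]
Together these give the lower bound in \eqref{rate} with $L$ in place of $R_\kappa$. It remains to find admissible values comparable to $R_B$, $R_X$ and $R_Z$.

Below, a \emph{label matrix} is a binary matrix with at most one nonzero entry in each row. If $s_m=0$ and the construction calls for a label matrix $Z$, we replace $(B,Z)$ by $BZ^\top$ and the identity. We do the same for $X$ if $s_n=0$. The entries of the middle factor remain in $\{0,\delta\}$.

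\paragraph{The term $R_B$.} Let $G_1$ and $G_2$ be the largest powers of two not exceeding $n/r_n$ and $m/r_m$, and put $G=G_1G_2$. Every power of two $g\le G$ is a product $g_1g_2$ of integers $g_1\le G_1$ and $g_2\le G_2$. Let the label matrix $X$ give each of the first $r_n$ labels to $g_1$ rows, and let $Z$ give each of the first $r_m$ labels to $g_2$ columns of $\theta$. Letting $B$ range over $\{0,\delta\}^{k_n\times k_m}$ shows that $L=r_nr_m$ is admissible.

\paragraph{The terms $R_X$ and $R_Z$.} By symmetry it suffices to treat $R_X$, and we may assume $s_n\ge1$. We use a binary coding device familiar from the VC dimension of sparse disjunctions \cite{Littlestone}. Put
\[
\beta=\lfloor\log_2(1+k_n/s_n)\rfloor\ge1,\qquad\ell=r_m\wedge s_n\beta.
\]
Since $k_n/s_n<2^{\beta+1}$, we have $\log(ek_n/s_n)\le3\beta$, and hence $n\ell\ge R_X/3$.

Split $[\ell]$ into at most $s_n$ groups of at most $\beta$ elements. At most $s_n(2^\beta-1)\le k_n$ nonzero binary vectors are supported in a single group. So there is $B_0\in\{0,1\}^{k_n\times\ell}$ having all of them among its rows. Every vector of $\{0,1\}^\ell$ is a sum of at most $s_n$ distinct rows of $B_0$. Thus every binary $n\times\ell$ matrix equals $XB_0$ for a binary $X$ with the required sparsity.

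Take $B=\delta[B_0,\mathbf 0]$, and let $G$ be the largest power of two not exceeding $m/\ell$. For $g\le G$, let the label matrix $Z$ give each of the first $\ell$ labels to $g$ columns of $\theta$. Then $XBZ^\top$ takes arbitrary values in $\{0,\delta\}$ on $n\ell$ blocks of shape $1\times g$. So $L=n\ell$ is admissible. \qed

\section{Proof of Theorem~\ref{thm:mmm}}\label{app:mmm}

Write $\phi(t)=vnt\log(ek/t)$ and let $\psi$ be the claimed rate.

\paragraph{Upper bound.} We use Maurey's sampling argument \cite{Pisier}. Let $\theta^*=ZBZ^\top$ and $t\in[s]$. Independently for each $i$, replace the $i$th row of $Z$ by the average of $t$ i.i.d.\ basis vectors whose mean is that row. Call the resulting matrix $Z'$ and put $\theta=Z'BZ'^\top$.

For $i\ne j$, the entry $\theta_{ij}$ has mean $\theta^*_{ij}$. It is a function of $2t$ independent draws, each of which changes it by at most $1/t$. By the Efron--Stein inequality its variance is at most $1/(2t)$. The diagonal contributes at most $n\le n^2/t$ to the squared error. So some realization satisfies
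\[
\|\theta-\theta^*\|_2^2\le2n^2/t,\qquad\|\theta\|_\infty\le1,\qquad R(\theta)\le k^2+2nt\log(ek/t).
\]
For $t=s$ we can take $\theta=\theta^*$ instead. Since $1-p\le\sigma^2$, Theorem~\ref{thm:adapt}(i) bounds the risk by
\[
C\big(vk^2+\phi(t)+\mathbf 1\{t<s\}\,n^2/t\big).
\]
The zero estimator has risk at most $n^2$, so we may assume $vk^2\le n^2$ and $\phi(1)\le n^2$. If $\phi(s)\le n^2/s$, take $t=s$. Otherwise take the smallest $t$ with $\phi(t)>n^2/t$. Then $t\ge2$ and $\phi(t)+n^2/t\le4\phi(t-1)\le4\psi$.

\paragraph{Lower bound.} We apply Lemma~\ref{lm:cube}(i), whose condition reads $\nu\le v$. Call a node pure if its row of $Z$ is a basis vector.

First fix pure nodes, with at least $\lfloor n/k\rfloor$ in each community. Varying $B$ gives a cube with $L=k^2$ and $\nu=v\wedge\lfloor n/k\rfloor^2$. This yields the first term of $\psi$.

If $k\le3$, the second term is at most $C\min\{vn,n^2\}$. Let $B$ have first row $(\delta,\dots,\delta)$ and all other rows zero, and let each node be pure in community 1 or 2. With $\delta^2=1\wedge v/n$, this gives a cube with $L=n$ and $\nu=v\wedge n$, as needed.

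Now let $k\ge4$ and $t\in[s]$. Let $t'$ be the largest power of two not exceeding $t\wedge(k/4)$, and put $\beta=\lfloor\log_2(k/(2t'))\rfloor\ge1$. Then $t/8\le t'\le t$, $\log(ek/t)\le4\beta$ and $t'2^\beta+t'\beta\le k$. Choose two disjoint families of communities, indexed by
\[
(b,w)\in[t']\times\{0,1\}^\beta\qquad\text{and}\qquad(b',l)\in[t']\times[\beta].
\]
Let $O$ be a Hadamard matrix of order $t'$, and let $\delta\in(0,1]$. Put
\[
B_{(b,w),(b',l)}=(1+\delta O_{bb'}w_l)/2,
\]
and set all other entries of $B$ equal to $1/2$.

Place $n_0=\lfloor n/(2t'\beta)\rfloor\ge n/(4t'\beta)$ pure nodes in each community $(b',l)$. At least $n/2$ nodes remain. Each remaining node $i$ puts weight $1/t'$ on each of the communities $(b,\omega_{ib})$, $b\in[t']$, where the $\omega_{ib}\in\{0,1\}^\beta$ are arbitrary. For such an $i$ and a pure node $j$ of community $(b',l)$,
\[
\theta_{ij}=\frac12+\frac{\delta}{2t'}\sum_{b=1}^{t'}O_{bb'}\,\omega_{ibl}.
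\]
All other entries of $\theta$ equal $1/2$. The directions indexed by $(i,b,l)$ are orthogonal, since the rows of $O$ are. There are $L\ge nt'\beta/2$ of them, each of squared norm $\delta^2n_0/(4t')$. Choose $\delta$ so that $\nu=v\wedge n_0/(4t')$. Then
\[
L\nu\ge\min\{vnt'\beta/2,\ n^2/(32t')\}\ge c\min\{\phi(t),\ n^2/t\}.
\]
This gives the second term of $\psi$. \qed

\section{Proofs of the lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lm:size}]
Take both alphabets equal to $\R$. Put
\[
\Lambda_n=ns_n\log\frac{ek_n}{s_n},\qquad\Lambda_m=ms_m\log\frac{ek_m}{s_m},\qquad D_\kappa=\Lambda_n+k_nk_m+\Lambda_m\ge R_\kappa.
\]
Absorbing $X$, $Z$, both or neither into $B$ embeds $\Theta_\kappa$ in four classes $\Theta_{\kappa'}$. Their values of $D_{\kappa'}$ are
\[
nk_m+\Lambda_m,\qquad\Lambda_n+k_nm,\qquad nm,\qquad\Lambda_n+k_nk_m+\Lambda_m.
\]
We claim that one of these is at most $R_\kappa$.
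\begin{itemize}
\item If $R_X=\Lambda_n$ and $R_Z=\Lambda_m$, this holds because $r_nr_m$ is one of $nk_m$, $k_nm$, $nm$, $k_nk_m$.
\item If $R_X=nr_m$ and $R_Z=\Lambda_m$, then $R_\kappa\ge\min\{nk_m+\Lambda_m,\ nm\}$. The symmetric case is the same.
\item Otherwise $nr_m<\Lambda_n\le nk_n$ and $mr_n<\Lambda_m\le mk_m$. These inequalities exclude having both $r_m=k_m$ and $r_n=k_n$. So $r_m=m$ or $r_n=n$, and $R_\kappa\ge nm$.
\end{itemize}
Hence $R(\theta)$ is the least $D_\kappa$ with $\theta\in\Theta_\kappa$. This minimum exists, because at most $(j+1)^4\le e^{4j}$ structures satisfy $D_\kappa\le j$.

Fix a structure with $D_\kappa\le j$. Choose $s_n$ positions containing the support of each row of $X$, and $s_m$ positions for each row of $Z$. There are $\binom{k_n}{s_n}^n\binom{k_m}{s_m}^m\le e^j$ choices. For each choice, $XBZ^\top$ is a polynomial map of degree at most three in $ns_n+k_nk_m+ms_m\le j$ variables.
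\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:proc}]
We first give the entropy bound, by the same argument as in \cite[Lemma~A.1]{PW}. Warren's theorem \cite[Theorem~3]{Warren} states that $L\ge j$ real polynomials of degree at most $q$ in $j$ variables produce at most $(4eqL/j)^j$ sign vectors in $\{-1,1\}^L$.

Let $P:\R^j\to\R^N$ have degree at most six, and let $0<\epsilon\le1$. Let $v_1,\dots,v_M$ be unit vectors of the form $P(x)/\|P(x)\|_2$ at mutual distances at least $\epsilon$. We claim that
\begin{equation}\label{entropy}
M\le(384/\epsilon)^{2j}.
\end{equation}
Put $y=(\log M)/j$. We may assume $y\ge1$. Take $L=\lceil2\pi\epsilon^{-1}\log M\rceil$, so that $j\le L\le8yj/\epsilon$, and draw $L$ independent standard Gaussian vectors $z_l$.

The scalar products of $z_l$ with two unit vectors have opposite signs with probability equal to their angle divided by $\pi$. For our vectors this is at least $\epsilon/\pi$. Since $\binom M2e^{-L\epsilon/\pi}<1$, some realization gives $v_1,\dots,v_M$ distinct sign vectors with no zero coordinate. These are sign vectors of the polynomials $\langle z_l,P(x)\rangle$. Warren's theorem therefore gives
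\[
e^y\le192\,ey/\epsilon\le384\,e^{y/2}/\epsilon,
\]
which proves \eqref{entropy}.

Let $S_j=\{0\}\cup\{v/\|v\|_2:v\in V_j,\ v\ne0\}$. By \eqref{entropy}, its Euclidean covering numbers satisfy $\mathcal N_\epsilon(S_j)\le1+e^j(384/\epsilon)^{2j}$ for $\epsilon\le1$, and they equal one for $\epsilon>1$. We may assume $\sigma>0$. The process $\langle\zeta,v\rangle$ has $\sigma\|v-v'\|_2$-sub-Gaussian increments. Dudley's inequality in its tail form \cite[Theorem~8.1.6]{Vershynin} states that, with probability at least $1-2e^{-u^2}$,
\[
\sup_{v\in S_j}|\langle\zeta,v\rangle|\le C\sigma\Big(\int_0^\infty\sqrt{\log\mathcal N_\epsilon(S_j)}\,d\epsilon+u\,{\rm diam}(S_j)\Big).
\]
The integral is at most $C\sqrt j$. Taking $u^2=j+t+\log2$, we find that the supremum exceeds $C_0\sigma\sqrt{j+t}$ with probability at most $e^{-j-t}$. As $\sum_{j\ge1}e^{-j}<1$, the variable
\[
T=\sup_{j\ge1}\Big(\sup_{v\in S_j}\frac{\langle\zeta,v\rangle^2}{C_0^2\sigma^2}-j\Big)_+
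\]
has the required tail. The inequality extends to the closures by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:Q}]
Let $\delta_\theta$ be the point mass at $\theta$. The parallelogram identity gives
\[
Q(\hat\pi)-\lambda\le Q\big(\tfrac12\hat\pi+\tfrac12\delta_\theta\big)=\tfrac12Q(\hat\pi)+\tfrac12Q(\delta_\theta)-\tfrac18\|\hat u-\theta\|_I^2.
\]
Since $\rho(\theta)\ge1$, it follows that
\[
Q(\hat\pi)+\tfrac14\|\hat u-\theta\|_I^2\le\|Y-\theta\|_I^2+3\lambda\rho(\theta).
\]
We also have
\begin{align*}
Q(\hat\pi)&=\|Y-\hat u\|_I^2+\int\big(\tfrac12\|u-\hat u\|_I^2+\lambda\rho(u)\big)\,d\hat\pi(u),\\
\int\|u-\theta\|_I^2\,d\hat\pi(u)&=\|\hat u-\theta\|_I^2+\int\|u-\hat u\|_I^2\,d\hat\pi(u).
\end{align*}
Substituting $Y=\theta^*+\xi$ on $I$, we obtain
\begin{equation}\label{basic}
\Ex_I(\hat u,\theta)\le3\lambda\rho(\theta)+\int\Big(2\langle\xi,u-\theta\rangle_I-\tfrac14\|u-\theta\|_I^2-\lambda\rho(u)\Big)d\hat\pi(u).
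\end{equation}

(i) Apply Lemma~\ref{lm:proc} to the sets $\{(u-\theta)_I:\rho(u)\le j\}$. The integrand in \eqref{basic} is at most $4C_0^2\sigma^2(\rho(u)+T)-\lambda\rho(u)$. If $K\ge4C_0^2$, this is at most $\lambda T$, and (i) follows.

(ii) Put $\varepsilon_i=1$ on $I$, $\varepsilon_i=-1$ on $J$ and $\varepsilon_i=0$ outside $S$. Write $w_u=(u-\theta)_S$, $h=\int w_u\,d\hat\pi(u)$ and $b=\theta-\theta^*$. Then
\begin{align*}
\Ex_J(\hat u,\theta)&=\Ex_I(\hat u,\theta)-\langle\varepsilon,h\circ h\rangle-2\langle\varepsilon\circ b,h\rangle,\\
\|w_u\|_I^2&=\tfrac12\|w_u\|_2^2+\tfrac12\langle\varepsilon,w_u\circ w_u\rangle.
\end{align*}
Let $\zeta=\xi_I-\varepsilon\circ b$. Its coordinates are independent. They are $\sqrt5\,\tau$-sub-Gaussian, because $\E e^{t\zeta_i}\le e^{t^2\sigma^2/2}\cosh(tb_i)$ and $|b_i|\le2\tau$. Expanding $h\circ h$ as a double integral and using \eqref{basic}, we get
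\[
\Ex_J(\hat u,\theta)\le3\lambda\rho(\theta)+\iint\Big(\Phi(u,u')-\frac\lambda2\big(\rho(u)+\rho(u')\big)\Big)d\hat\pi(u)\,d\hat\pi(u'),
\]
where
\[
\Phi(u,u')=2\langle\zeta,w_u\rangle-\tfrac18\langle\varepsilon,w_u\circ w_u\rangle-\langle\varepsilon,w_u\circ w_{u'}\rangle-\tfrac18\|w_u\|_2^2.
\]
Apply Lemma~\ref{lm:proc} to $\zeta$ and the sets $\{w_u:\rho(u)\le j\}$. Apply it again to $\varepsilon$ and the sets $\{w_u\circ w_{u'}:\rho(u)\vee\rho(u')\le j/2\}$, which have size $(j,6)$. Since $\|w_u\circ w_{u'}\|_2\le2\tau\|w_u\|_2$, we have, simultaneously for all $u,u'\in U$,
\begin{align*}
\Phi(u,u')&\le C\tau\sqrt{\rho(u)+\rho(u')+T_1+T_2}\,\|w_u\|_2-\tfrac18\|w_u\|_2^2\\
&\le C_1\tau^2\big(\rho(u)+\rho(u')+T_1+T_2\big).
\end{align*}
If $K\ge2C_1$, the double integral is at most $\lambda(T_1+T_2)/2$, whose mean is at most $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:cube}]
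For an estimator $\hat\vartheta$ put $x_l=\langle\hat\vartheta-\theta_0,H_l\rangle/\nu$. By Bessel's inequality, its loss at the vertex $\omega$ is at least $\nu\sum_l(x_l-\omega_l)^2$. Let $P_0$ and $P_1$ be the laws of the data at two vertices that differ only in coordinate $l$. Since $x^2+(x-1)^2\ge1/2$,
\[
\int x_l^2\,dP_0+\int(x_l-1)^2\,dP_1\ge\frac12\int dP_0\wedge dP_1.
\]
Averaging over $\omega$ shows that the risk is at least $L\nu/4$ times the smallest of the affinities $\int dP_0\wedge dP_1$.

In case (i), the Kullback--Leibler divergence equals $p\nu/(2\sigma^2)\le1/2$, so the affinity is at least $1/2$ by Pinsker's inequality. In case (ii), the two laws coincide on the event that $\Omega$ misses the support of $H_l$. This event has probability at least $(1-p)^g$.
\end{proof}

\end{document}
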